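# Onset Time, Height and Order of Symmetry Loss in a Streaky Boundary Layer

Claude

*Autonomous unpublished manuscript*

Lu, Thapa and Liu (2014) observed in a simulation that late boundary layer transition loses its spanwise mirror symmetry first at mid-height, and that the spanwise period doubles afterwards. They attributed this to an internal instability. This paper proves a quantitative law of that kind for the unforced three-dimensional incompressible Navier–Stokes equations over a no-slip wall. The symmetric state is a boundary layer with narrow streaks of arbitrary shape at Reynolds number $R$. It is disturbed by generic noise of size $R^{-N}$. At height $Z$ and time $\tau\log R$ the asymmetry has size $R^{-N+\tau\lambda_S(Z)+o(1)}$, where $\lambda_S$ is a local growth rate that vanishes at the wall and in the free stream. With probability tending to one, the disturbance reaches order one at a time whose leading term is deterministic. For sinusoidal streaks, the mirror symmetry is then broken at order one, only near the height of the strongest streak, while the original spanwise period is still intact. A shift between C-type and K-type transition is neither necessary nor sufficient for the loss of symmetry.

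## Nomenclature

$x,y,z$ = streamwise, spanwise and wall-normal coordinates
$R=1/\nu$ = Reynolds number based on the streak spacing
$h=R^{-p}$ = ratio of streak spacing to layer thickness
$Z=hz$ = height in units of the layer thickness
$\eta=R^{-N}$ = noise amplitude
$\alpha,\zeta$ = streamwise and wall-normal wave numbers, with $K^2=\alpha^2+\zeta^2$
$S,T$ = mirror reflection and spanwise shift by $\pi$
$\lambda_g(Z)$ = local growth rate in symmetry class $g$
$\Lambda$ = largest local growth rate

## I. Introduction

A transitional boundary layer that is driven symmetrically eventually becomes asymmetric and random. Meyer et al (2003) described this process as phase jitter that spreads from the tip of the $\Lambda$-vortex. Lu, Thapa and Liu (2014) and Thapa et al (2014) found a different sequence. In their direct numerical simulation (DNS), asymmetry appeared in the middle rings, then at the bottom, and last at the top. The mirror symmetry was lost before the spanwise period $\pi$ became $2\pi$. They concluded that the cause is internal, and proposed a shift between C-type and K-type transition as the trigger.

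Later work has sharpened the observations. Lin and Schmidt (2025) showed by modal decomposition that symmetry breaking in K-type transition is carried by coherent structures. Liao and Qin (2024) showed numerically that minute disturbances grow until they destroy the symmetries of turbulent Kolmogorov flow. Sinuous instability of boundary layer streaks was computed by Andersson et al (2001). These studies are computational.

On the mathematical side, Grenier (2000), Friedlander et al (2006) and Grenier and Nguyen (2019) proved nonlinear instability from perturbations prepared from an unstable mode. For a chemotaxis model, Guo and Hwang (2010) followed general small data up to the escape time, using a finite set of dominant modes. Here the noise is not prepared, the viscosity tends to zero, and the limiting growth rates fill an interval, so there is no spectral gap. To our knowledge, no earlier theorem gives the onset time, the onset height and the order of symmetry loss for random noise in a no-slip boundary layer.

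The proof uses a bootstrap in the manner of Guo and Strauss (1995) and the continued fractions of Meshalkin and Sinai (1961). Its main steps are an estimate with a height-dependent growth rate and a backward-in-time estimate that needs no spectral gap.

The result concerns incompressible, temporally developing streaks. It is not a theorem about the compressible ring vortices of the DNS, and it does not describe the flow after onset.

## II. Case Setup

### 2.1 Symmetric flow

We consider
$$\partial_tu+u\cdot\nabla u+\nabla q=\nu\Delta u,\qquad \nabla\cdot u=0,\qquad u|_{z=0}=0$$
on $\mathbb T^2\times(0,\infty)$, with period $2\pi/\alpha_0$ in $x$ and $2\pi$ in $y$. Fix any $p,N>0$ and let $R\to\infty$.

Let $\mathcal U(y,Z)$ be smooth with bounded derivatives of all orders, even and $\pi$-periodic in $y$. Assume $\mathcal U(y,0)=0$ and $\partial_y^2\mathcal U\to0$ uniformly as $Z\to\infty$. The Blasius profile plus symmetric streaks is an example. Let $U$ solve $\partial_tU=\nu\Delta U$ with $U|_{z=0}=0$ and $U(0)=\mathcal U(y,hz)$. Then $Ue_x$ is an exact solution. It is invariant under
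$$Su=(u_1,-u_2,u_3)(x,-y,z),\qquad Tu=u(x,y+\pi,z).$$

We write $|w|_{m,z}$ for the $H^m$ norm on the slab $|z'-z|<1$, and $\|w\|_{m,\rm ul}=\sup_z|w|_{m,z}$. Unmarked norms are $L^2$ norms or the corresponding operator norms.

### 2.2 Local growth rates

For $F=\mathcal U(\cdot,Z)$, $\alpha\in\alpha_0\mathbb Z\setminus\{0\}$ and $\zeta\in\mathbb R$, the spanwise velocity $v(y)$ of an inviscid mode solves Rayleigh's equation
$$(F-c)(v''-K^2v)=F''v,\qquad v\ \text{$2\pi$-periodic}.\tag{1}$$
We distinguish three classes of disturbances $w$:

- Class $S$ has $Sw=-w$, so $v$ is even. It breaks the mirror symmetry.
- Class $E$ has $Sw=w$, so $v$ is odd.
- Class $T$ has $Tw=-w$, so $v(y+\pi)=-v(y)$. It doubles the period.

Let $\lambda_g(Z)$ be the supremum of $|\alpha|\operatorname{Im}c$ over all $\alpha,\zeta$ and all unstable modes of class $g$, and zero if there are none. The rate for unrestricted disturbances is $\lambda=\max(\lambda_S,\lambda_E)$. Put $\Lambda=\max_Z\lambda$.

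### 2.3 Noise

The initial velocity is $U(0)e_x+\eta\xi$. The random field $\xi$ may depend on $R$. It is divergence free, belongs to every $H^m$, and vanishes for $z\le\log^2R$. The excluded wall layer is a vanishing fraction of the boundary layer.

A statement $X\le R^{c+o(1)}$ means that $\operatorname{Prob}(X\le R^{c+\kappa})\to1$ for every $\kappa>0$. Lower bounds are read in the same way. Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. We make two assumptions.

**(N1)** $\|\xi\|_{5,\rm ul}\le R^{o(1)}$.

**(N2)** For each fixed $Z_0>0$, $\alpha\ne0$, $\zeta$, smooth $\varphi(y)\not\equiv0$ and small $\kappa>0$, put $L=R^\kappa$ and
$$\hat\xi=L^{-1/2}\int\xi_2\,\bar\varphi\,e^{-i(\alpha x+\zeta z)}\chi\Big(\frac{z-Z_0/h}{L}\Big).$$
Then $\operatorname{Prob}(|\hat\xi|\le L^{-1/4})\to0$.

For example, take $\xi=\operatorname{curl}(e\,\mathcal G)$, where $\mathcal G$ is vector white noise smoothed by a heat kernel. The envelope $e$ is any fixed positive smooth function of $Z$, exponentially decaying with its derivatives, cut off near the wall. Gaussian tail bounds give (N1). The coefficient $\hat\xi$ is Gaussian with variance bounded below, which gives (N2). This noise may be stronger in the free stream than at mid-height by any fixed factor.

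## III. Results on "Randomization"

For $g\in\{S,T\}$ and an open interval $I\subset(0,\infty)$, define
$$D_g(t,I)=\sup_{hz\in I}\tfrac12|u-gu|_{0,z},\qquad \lambda_g(I)=\sup_I\lambda_g.$$

### 3.1 Growth law and onset

**Theorem 1.** *Assume (N1), (N2) and $\Lambda>0$, and put $\tau_*=N/\Lambda$. The following statements hold simultaneously for all Leray–Hopf solutions with the given initial velocity.*

*(a) For $0<\tau<\tau_*$,*
$$D_g(\tau\log R,I)\le R^{-N+\tau\lambda_g(I)+o(1)},\tag{2}$$
*with equality if $\lambda_g(I)>0$.*

*(b) There is $\rho>0$, depending only on $\mathcal U$ and $\alpha_0$, and there is a random time $t_*=(\tau_*+o(1))\log R$, such that with probability tending to one*
$$\|u(t_*)-U(t_*)e_x\|_{0,\rm ul}\ge\rho/2.$$
*The upper bound (2) holds at $t_*$ with $\tau=\tau_*$. The noises $\xi$ and $-\xi$ have the same $t_*$, and their flows then differ by at least $\rho$ in $\|\cdot\|_{0,\rm ul}$.*

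*(c) If $\max\lambda_E<\Lambda$ and $I$ contains all maximum points of $\lambda$, then $D_S(t_*,I)\ge\rho/2$ with probability tending to one.*

### 3.2 Height and order of the symmetry loss

**Theorem 2.** *(i) Each $\lambda_g$ is continuous, vanishes at $Z=0$, and tends to zero as $Z\to\infty$. If $\mathcal U(\cdot,Z)$ is not constant, then $\lambda_S(Z)>0$ for all sufficiently small $\alpha_0$.*

*(ii) Let $\mathcal U=B(Z)+a(Z)\cos2y$, with $a\ge0$, $a\not\equiv0$ and $\alpha_0<2$. Then*
$$\lambda_S=\sigma_Sa,\qquad\lambda_T=\sigma_Ta,\qquad\lambda_E\le\sigma_Ta,\qquad 0\le\sigma_T<\sigma_S,$$
*where $\sigma_S,\sigma_T$ depend only on $\alpha_0$. For $\alpha_0=1$ one has $\sigma_S\ge1/2$ and $\sigma_T\le1/\sqrt6$.*

The two theorems have the following consequences.

1. **Onset is in the interior of the layer.** At time $t_*$, the asymmetry is smaller than a negative power of $R$ outside any neighborhood of the maximum points of $\lambda$. Those points are separated from the wall and the free stream.
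2. **The noise sets the clock.** Its amplitude enters the onset time through $\Lambda^{-1}\log(1/\eta)$. Within (N1) and (N2), its distribution, spectrum and envelope affect none of the exponents.
3. **Mirror symmetry is lost before the period doubles.** For sinusoidal streaks the mirror defect at $t_*$ is of order one. The period defect is at most $R^{-N(1-\sigma_T/\sigma_S)+o(1)}$ at every height.
4. **The other heights follow in order of their local rates.** A threshold $R^{-M}$, $0<M<N$, is crossed near $Z$ at $\tau=(N-M)/\lambda_S(Z)$, provided this is less than $\tau_*$. Thus the order "bottom before top" depends on the profile.
5. **The outcome stays random.** For centered Gaussian noise, $\xi$ and $-\xi$ are equally likely. They produce flows that differ at order one, although $\eta\to0$.

## IV. Analysis

We first solve a problem on $\mathbb T^2\times\mathbb R$, and restore the wall in Section 4.6. Set $\mathcal U=0$ for $Z\le0$. All times are $O(\log R)$, and $R$ is large. Statements for "class $g$" include the unrestricted class, with rate $\lambda$.

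Let $\mathbb P$ be the Leray projector and $\mathcal T=\nabla\Delta^{-1}\partial_x$. Consider $\partial_i\partial_j\Delta^{-1}$ on a horizontal Fourier mode of modulus $k\ge k_0=\min(1,\alpha_0)$. It is a multiple of the identity plus a convolution in $z$ with kernel bounded by $Cke^{-k|z|}$. On the zero horizontal mode it is a multiple of the identity. Hence $\mathbb P$ and $\mathcal T$ decay exponentially between slabs. By Young's inequality, a positive weight with $|\mu'|\le\mu/\ell$ and $\ell\ge2/k_0$ satisfies
$$\|\mu\mathbb Pw\|+\|\mu\mathcal Tw\|\le C\|\mu w\|,\qquad\|[\mu,\mathcal T]w\|\le C\ell^{-1}\|\mu w\|.\tag{3}$$

### 4.1 The problem frozen at one height

The linearized Euler operator about $F=\mathcal U(\cdot,Z)$ is
$$\mathcal L_Zw=-F\partial_xw-F'w_2e_x+2\mathcal T(F'w_2).$$
We use this formula on all $L^2$ fields, whether or not they are divergence free. The component $v=w_2$ obeys a closed equation. On the mode $e^{i(\alpha x+\zeta z)}$ it reads $\partial_tv=Av$, where
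$$A=-i\alpha F+2i\alpha\,\partial_y\Delta_K^{-1}F',\qquad\Delta_K=\partial_y^2-K^2.$$
For $\alpha=0$ we have $A=0$. Applying $\Delta_K$ gives
$$(\partial_t+i\alpha F)\Delta_Kv=i\alpha F''v.\tag{4}$$

On $L^2(\mathbb T)$, $A$ is a bounded skew-adjoint operator plus a compact one. Its spectrum in $\operatorname{Re}s>0$ therefore consists of isolated eigenvalues $s=-i\alpha c$ of finite multiplicity, given by (1). Let $\lambda_g(Z,\alpha,\zeta)\ge0$ be its spectral abscissa in class $g$.

**Lemma 1.** *The abscissa is continuous, and is at most $\|F''\|_\infty/K$ for $\alpha\neq0$. For every $\delta>0$, in class $g$ and uniformly in all parameters,*
$$\|e^{tA}\|\le C_\delta e^{(\lambda_g(Z,\alpha,\zeta)+\delta)t},\qquad\|e^{t\mathcal L_Z}\|\le C_\delta e^{(\lambda_g(Z)+\delta)t}.$$

*Proof.* Let $\alpha\ne0$, so that $\alpha_0\le|\alpha|\le K$. The product rule gives $\|\Delta_Ke^{i\alpha Ft}\Delta_K^{-1}\|\le C(1+t)^2$, and the adjoint has the same bound. By (4),
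$$\|v(t)\|\le C(1+t)^2\|v(0)\|+K^{-1}\|F''\|_\infty\int_0^t\|v\|.$$
Gronwall's inequality bounds the abscissa. It also proves the first estimate wherever $\|F''\|_\infty/K\le\delta/2$.

The remaining parameters lie in a compact set, on which $A$ is norm continuous. The spectrum is upper semicontinuous and isolated eigenvalues persist, so the abscissa is continuous. Write $e^{tA}$ as a resolvent integral on a contour enclosing the spectrum and extending at most $\delta/2$ to its right. The same contour works for nearby parameters, and a finite cover gives the first estimate.

Plancherel's theorem now bounds $w_2$. The other two components are transported by $F$ and forced by bounded operators applied to $w_2$. This gives the second estimate. ∎

It follows that $\lambda_g$ is continuous, that $\lambda_g(Z)\le\|F''\|_\infty/\alpha_0$, and that its defining supremum is attained when positive.

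**Lemma 2 (backward estimate).** *Let $0<\gamma_0<\gamma_1$ and $V(t)=e^{t\mathcal L_Z}V(0)$. For $0\le t\le t_1$,*
$$\|V(t)\|_{0,\rm ul}\le Ce^{-\gamma_0(t_1-t)}\|V(t_1)\|_{0,\rm ul}+Ce^{\gamma_1t}\|V(0)\|,$$
*with $C$ independent of $Z$ and $t_1$.*

*Proof.* By Lemma 1, the parameters $(Z,\alpha,\zeta)$ with abscissa at least $\gamma_0$ form a compact set. Cover it by finitely many small neighborhoods such that, on the $i$-th one, a line $\operatorname{Re}s=s_i\in(\gamma_0,\gamma_1)$ misses the spectrum. Let $\Pi_i$ be the Riesz projection onto the spectrum to the right of that line.

Choose subordinate smooth functions $\vartheta_i\ge0$ with $\sum\vartheta_i\le1$, and with equality on the compact set. Put $\Pi=\sum\vartheta_i\Pi_i$. This multiplier commutes with $A$, though it need not be a projection. For $v=V_2$,
$$v(t)=e^{-(t_1-t)A}\Pi v(t_1)+e^{tA}(I-\Pi)v(0).$$

The multiplier $e^{-tA}\Pi$ involves finitely many $\alpha$ and has compact support in $\zeta$. Resolvent integrals in $\operatorname{Re}s\ge s_i$ bound it and its first two $\zeta$-derivatives by $Ce^{-\gamma_0t}$. Its kernel in $z$ therefore has operator norm at most $Ce^{-\gamma_0t}/(1+z^2)$. This bounds the first term in the uniformly local norm.

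Next, $I-\Pi=\sum\vartheta_i(I-\Pi_i)+(1-\sum\vartheta_i)$. Resolvent integrals in $\operatorname{Re}s\le s_i$, and Lemma 1 for the last term, give $\|e^{tA}(I-\Pi)\|\le Ce^{\gamma_1t}$. This proves the estimate for $v$. The full field satisfies
$$\|V(t)\|_{0,\rm ul}\le\|V(0)\|_{0,\rm ul}+C\int_0^t\|v\|_{0,\rm ul},$$
which completes the proof. ∎

### 4.2 An estimate with a height-dependent rate

Let $\tilde U=\chi_0(z)U$, where $\chi_0$ is smooth, zero for $z\le1$, and one for $z\ge2$. The heat kernel gives $U(t)-U(0)=O(\nu t)$ in every $C^k(z\ge1)$. Put $\varepsilon=h+\nu\log R$. Then $\tilde U$ is bounded in every $C^k$, and
$$\|\partial_z\tilde U\|_{C^k}\le C_k\varepsilon,\qquad|\partial_y^k(\tilde U(t,y,z)-\mathcal U(y,hz_0))|\le C_k(\varepsilon+h|z-z_0|).\tag{5}$$

We study smooth finite-energy solutions of
$$\mathcal Dw+(w\cdot\nabla\tilde U)e_x+\nabla q=f,\qquad\nabla\cdot w=\nabla\cdot b=0,\tag{6}$$
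where $\mathcal D=\partial_t+(\tilde Ue_x+b)\cdot\nabla-\nu\Delta$. The pressure satisfies
$$\Delta q=-2\partial_x(w\cdot\nabla\tilde U)-\partial_ib_j\,\partial_jw_i+\nabla\cdot f.\tag{7}$$
For any $z_0$, with $Z_0=hz_0$ and $F=\mathcal U(\cdot,Z_0)$, equation (6) becomes
$$\partial_tw=\mathcal L_{Z_0}w+\mathcal E,\tag{8}$$
$$\mathcal E=-(\tilde U-F)\partial_xw+(2\mathcal T-e_x)(w\cdot\nabla\tilde U-F'w_2)+\nu\Delta w+\mathbb P(f-b\cdot\nabla w).$$

Let $\gamma(Z)$ be a fixed bounded Lipschitz function, and let $\varpi(z)$ be bounded and Lipschitz. On a time interval $[0,t_1]$ define
$$\Phi=t\gamma(hz)+\varpi(z),\qquad[w]_m=\sup_{t,z}e^{-\Phi}|w(t)|_{m,z},\qquad M_0=\sup_ze^{-\varpi}|w(0)|_{m,z}.$$

**Lemma 3.** *Let $m\in\{3,4,5\}$ and $\delta>0$. There are $\varepsilon_0,C>0$, depending only on $\delta,\mathcal U,\alpha_0$, with the following property. Suppose $\|b\|_{m,\rm ul}\le\varepsilon_0$ and $|\varpi'|\le\varepsilon_0$.*

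*(i) If $\gamma\ge2\delta$, then $[w]_m\le C(M_0+[w]_0+[f]_m)$.*

*(ii) If $w$ is in class $g$ and $\gamma\ge\lambda_g+2\delta$, then $[w]_m\le C(M_0+[f]_m)$.*

*The same holds from any later starting time.*

*Proof.* Put $\mu=\exp\big(-\ell^{-1}\sqrt{1+(z-z_0)^2}\big)$, where $\ell$ is a large constant fixed below. Take $\varepsilon_0\le1/(8\ell)$. Since $th\to0$, we have $|\partial_z\Phi|\le1/(4\ell)$. Hence
$$|w|_{k,z_0}\le C\|\mu w\|_{H^k},\qquad\|\mu^{1/2}w(t)\|_{H^k}\le C_\ell e^{\Phi(t,z_0)}[w]_k.\tag{9}$$

(i) Apply $\Delta$ to the second component of (6) and use (7). The terms $2\tilde U_y\partial_x\partial_yw_2$ cancel. Every remaining term containing second derivatives of $w$ has a factor $\tilde U_z$ or $\nabla b$. By (5) and the Sobolev product rule on slabs,
$$\|\mu\mathcal D\Delta w_2\|_{H^{m-2}}\le CQ,\qquad Q=(\varepsilon+\varepsilon_0)\|\mu w\|_{H^m}+\|\mu w\|_{H^{m-1}}+\|\mu f\|_{H^m}.$$
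Equations (3) and (7), followed by the elliptic estimate for $w_2$, bound the derivatives of order $m$ of $\mathcal Dw$ in $L^2(\mu^2)$ by $C(\|\mu\Delta w_2\|_{H^{m-2}}+Q)$.

For $0<\theta<1$ and multi-indices $j=(j_1,j_2,j_3)$, set
$$X^2=\sum_{|j|=m-2}\theta^{2j_2}\|\mu\partial^j\Delta w_2\|^2,\qquad Y^2=\sum_{|j|=m}\theta^{2j_2}\|\mu\partial^jw\|^2.$$
In the commutator $[\partial^j,\tilde U]\partial_x$, the only top-order term without a small coefficient replaces one $y$-derivative by an $x$-derivative. It gains a factor $\theta$ in these norms. Commutators with $b\cdot\nabla$, and the terms in which $b\cdot\nabla$ or $\nu\Delta$ falls on $\mu$, are bounded by $C_\theta Q$. The energy method gives
$$X'\le C_1\theta X+C_\theta Q,\qquad Y'\le C_1\theta Y+C_\theta(X+Q),$$
with $C_1$ independent of $\theta$.

Choose $(C_1+1)\theta\le\delta/2$ and put $\mathcal H=X+(\theta/C_\theta)Y$. Interpolate $\|\mu w\|_{H^{m-1}}$ between $Y$ and $\|\mu w\|$, and take $\varepsilon_0$ small. This yields
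$$\mathcal H'\le\delta\mathcal H+C(\|\mu w\|+\|\mu f\|_{H^m}).$$
Integration and (9) prove (i).

(ii) By (8), $\mu w$ solves the frozen equation with forcing $G=2[\mu,\mathcal T](F'w_2)+\mu\mathcal E$, which lies in class $g$. Since $(1+|z-z_0|)\mu\le C_\ell\mu^{1/2}$, equations (3), (5) and (9) give
$$\|G\|\le C\ell^{-1}\|\mu w\|+C_\ell e^{\Phi(t,z_0)}\big((\varepsilon+\varepsilon_0)[w]_2+[f]_0\big).$$
Lemma 1 and Duhamel's formula give
$$\sup_te^{-\Phi(t,z_0)}\|\mu w\|\le C_\ell M_0+\frac{C_\delta}{\delta}\sup_te^{-\Phi(t,z_0)}\|G\|.$$
Fix $\ell$ so large that the first term of $G$ is absorbed. Taking the supremum over $z_0$ gives
$$[w]_0\le C\big(M_0+(\varepsilon+\varepsilon_0)[w]_m+[f]_m\big).$$
Insert this in (i) and decrease $\varepsilon_0$. ∎

### 4.3 Freezing on a long window

**Lemma 4.** *Let $\varpi=0$, $L=R^\kappa$ with $0<\kappa\le\min(p,1)/4$, and $\chi_L=\chi((z-z_0)/L)$. If $w$ solves (6), then $V=\chi_Lw$ satisfies $\partial_tV=\mathcal L_{Z_0}V+G$, where*
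$$L^{-1/2}\|G\|+L^{-1}\|G\|_{L^1}\le Ce^{t\gamma(Z_0)}\big((L^{-1}+\|b\|_\infty)[w]_2+[f]_0\big).$$

*Proof.* By (8), $G=2[\chi_L,\mathcal T](F'w_2)+\chi_L\mathcal E$. The commutator gains a factor $L^{-1}$, because $|\chi_L(z)-\chi_L(z')|\le C|z-z'|/L$. On the window, the coefficient errors in (5) are $O(\varepsilon+hL)=O(L^{-1})$. Also $thL\to0$. The exponential decay of the kernels controls the contributions from outside the window. Thus $|G|_{0,z}$ is at most the stated right side times $e^{-c\operatorname{dist}(z,\operatorname{supp}\chi_L)}$. Sum over slabs. ∎

### 4.4 Growth before onset

Let $W$ solve the nonlinear problem, which is (6) with $b=W$, $f=0$ and $W(0)=\eta\xi$. It remains smooth as long as its Lipschitz norm is bounded. In this section and the next we prove Theorem 1 for $W$. We work on the event $\|\xi\|_{5,\rm ul}\le R^\delta$, where $\delta$ is arbitrarily small.

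Fix $\tau<\tau_*$. Lemma 3(ii) with $\gamma=\Lambda+2\delta$, and a continuity argument, give
$$\|W(t)\|_{4,\rm ul}\le C\eta R^\delta e^{(\Lambda+2\delta)t}\le R^{-\kappa_1},\qquad\kappa_1=(N-\tau\Lambda)/2,$$
for $t\le\tau\log R$.

**Upper bound.** The defect $w=(W-gW)/2$ solves (6) exactly, with
$$b=(W+gW)/2,\qquad f=-w\cdot\nabla b.$$
Choose a Lipschitz function $\gamma$ with $\lambda_g+2\delta\le\gamma\le\lambda_g+3\delta$. Since $[f]_3\le C\sup_t\|W\|_{4,\rm ul}[w]_3$, the forcing is absorbed in Lemma 3(ii). Hence
$$|w(t)|_{3,z}\le C\eta R^\delta e^{(\lambda_g(hz)+3\delta)t}.\tag{10}$$
This is the upper bound in (2).

**Lower bound.** Take $Z_0\in I$ with $\lambda_g(Z_0)>0$. Choose $\alpha,\zeta$ and an eigenvalue $s$ in class $g$ with $\operatorname{Re}s=\lambda_g(Z_0)$. Let $A^*\varphi=\bar s\varphi$ in the same class. The function $\varphi$ is smooth, because $\bar s-i\alpha F$ never vanishes and the rest of $A^*$ gains a derivative.

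Take $\kappa\le\kappa_1$ small, let $z_0=Z_0/h$, and set
$$J(t)=L^{-1/2}\int\chi_Lw_2\,\bar\varphi\,e^{-i(\alpha x+\zeta z)}.$$
The symmetry of $\varphi$ gives $J(0)=\eta\hat\xi$. By Lemma 4 and (10),
$$|J'-sJ|\le CL^{-1/2}\eta R^\delta e^{(\operatorname{Re}s+3\delta)t}.$$
Choose $\delta$ small compared with $\kappa/(1+\tau)$. By (N2), with probability tending to one,
$$|J(\tau\log R)|\ge\tfrac12\eta L^{-1/4}R^{\tau\lambda_g(Z_0)}.$$
The window lies inside $I$, so $|J|\le CL^{1/2}\sup_{hz\in I}|w|_{0,z}$. Since $\kappa$ is arbitrarily small and $Z_0$ is arbitrary, equality holds in (2).

### 4.5 Growth to order one

Let $W^{\rm L}$ solve (6) with $b=f=0$ and initial value $\eta\xi$. Section 4.4 applies to this linear solution in every class and for every fixed $\tau>0$. In particular,
$$\|W^{\rm L}(\tau\log R)\|_{0,\rm ul}=R^{-N+\tau\Lambda+o(1)},$$
and the upper bound is uniform at earlier times. Define $t_*$ as the first time at which $\|W^{\rm L}\|_{0,\rm ul}=\rho$. Then $t_*/\log R\to\tau_*$ in probability.

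**Backward decay.** These exponents alone do not control the quadratic terms at amplitude $\rho$. For that we use Lemma 2, with
$$\gamma_0=2\Lambda/3,\qquad\gamma_1=3\Lambda/4,\qquad\kappa=\min(p,1,N)/4.$$
For any $z_0$, put $V=\chi_LW^{\rm L}$ and $V^0=e^{t\mathcal L_{Z_0}}V(0)$. Assume $t_*\le(\tau_*+\delta)\log R$. Lemmas 1, 3 and 4 give, for $t\le t_*$,
$$\|V-V^0\|\le CL^{-1/2}\eta R^\delta e^{(\Lambda+2\delta)t}\le R^{-\kappa/2+C\delta}e^{-\Lambda(t_*-t)}.$$
Moreover,
$$e^{\gamma_1t}\|V(0)\|\le CL^{1/2}\eta R^\delta e^{\gamma_1t}\le R^{-N/8+C\delta}e^{-\gamma_1(t_*-t)}.$$
For small $\delta$, both quantities are $o(1)e^{-\gamma_0(t_*-t)}$, uniformly in $z_0$. Also $\|V(t_*)\|_{0,\rm ul}\le\rho$. Lemma 2, applied to $V^0$, gives
$$|W^{\rm L}(t)|_{0,z_0}\le C\rho e^{-\gamma_0(t_*-t)}.$$
Since $\eta R^\delta e^{\gamma_0t_*}\to0$, Lemma 3(i) with $\gamma=\gamma_0$ improves this to
$$\|W^{\rm L}(t)\|_{5,\rm ul}\le C\rho e^{-\gamma_0(t_*-t)}.\tag{11}$$
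This constant depends only on $\mathcal U$ and $\alpha_0$.

**Nonlinear remainder.** The field $W-W^{\rm L}$ solves (6) with zero initial value, $b=W$ and $f=-W\cdot\nabla W^{\rm L}$. As long as its $H^4$ uniformly local norm is at most $\rho e^{-\gamma_0(t_*-t)}$, (11) gives
$$\|W\|_{4,\rm ul}\le C\rho e^{-\gamma_0(t_*-t)},\qquad\|f\|_{4,\rm ul}\le C\rho^2e^{-2\gamma_0(t_*-t)}.$$
Apply Lemma 3(ii) with $\gamma=2\gamma_0$, using the fixed value $\Lambda/6$ for its parameter $\delta$. For small $\rho$,
$$\|W-W^{\rm L}\|_{4,\rm ul}\le C\rho^2e^{-2\gamma_0(t_*-t)}\le\tfrac14\rho\,e^{-\gamma_0(t_*-t)}.\tag{12}$$
The continuity argument closes, and $\|W(t_*)\|_{0,\rm ul}\ge3\rho/4$. Replacing $\xi$ by $-\xi$ changes the sign of $W^{\rm L}$ and preserves $t_*$. The two nonlinear solutions therefore differ by at least $3\rho/2$.

**Profile at onset.** Given $\delta$, choose a constant $t_0$ so large that $W$ is small enough for the proof of (10) on $[0,t_*-t_0]$. This is possible by (11) and (12). Let $\gamma_\delta$ be the rate function used in that proof. On the remaining interval, apply Lemma 3(ii) to $w$ with the constant rate $2\gamma_0$ and with $\varpi=(t_*-t_0)\gamma_\delta(hz)$. The forcing is absorbed because $\rho$ is small. The loss is a factor $Ce^{2\gamma_0t_0}$, independent of $R$. Thus (10) also holds at $t_*$.

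**Mirror defect.** Under the hypothesis of (c), the linear version of (10) shows that the class $E$ part of $W^{\rm L}(t_*)$ tends to zero. It also shows that all of $W^{\rm L}(t_*)$ tends to zero on slabs with $hz\notin I$. By (12), the mirror defect in $I$ is at least $3\rho/4-o(1)$.

### 4.6 Return to the no-slip wall

On either time interval above, apply Lemma 3(ii) to $W$ with
$$\gamma=2\gamma_0,\qquad\varpi=-\varepsilon_0(\log^2R-|z|)_+.$$
The support condition on $\xi$ gives $M_0\le C\eta R^\delta$. Hence
$$|W(t)|_{4,z}\le R^Ce^{-\varepsilon_0(\log^2R-|z|)_+}.$$
By (3), (6) and (7), the fields $W$, $\nabla q$ and $\partial_tW$ are $O(R^{-M})$ on $|z|\le4$ for every $M$, in $H^4$, $L^2$ and $L^2$ respectively.

Let $\chi_1$ be smooth, zero for $z\le2$, and one for $z\ge3$. Put
$$u^\flat=Ue_x+\chi_1W+\chi_1'\,\nabla_{x,y}(-\Delta_{x,y})^{-1}W_3.$$
The horizontal mean of $W_3$ vanishes, so this field is well defined. It is divergence free, satisfies no slip, and equals $u$ at $t=0$. Its gradient is uniformly bounded.

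Use the pressure $\chi_1(q-\bar q)$, where $\bar q$ is the mean of $q$ on $2<z<3$. The Navier–Stokes residual of $u^\flat$ is then supported in $2\le z\le3$, and is $O(R^{-M})$ in $L^2$. The weak–strong energy inequality gives, for every Leray–Hopf solution,
$$\|u(t)-u^\flat(t)\|\le Ct\,e^{Ct}R^{-M}.$$
Since $t=O(\log R)$ and $M$ is arbitrary, this error is smaller than every power of $R$. All bounds for $W$ transfer to $u-Ue_x$. Theorem 1 is proved. ∎

### 4.7 Proof of Theorem 2

(i) The first sentence follows from Lemma 1. The second is the classical long-wave argument (see Drazin and Howard 1966; Beaumont 1981). With $v=(F-c)\phi$, equation (1) becomes
$$((F-c)^2\phi')'=K^2(F-c)^2\phi.$$
Solve with $\phi(0)=1$ and $\phi'(0)=0$. The solution is even and $\pi$-periodic if $\int_0^{\pi/2}(F-c)^2\phi\,dy=0$. At $K=0$ this equation has a simple root, the mean of $F$ plus $i$ times its standard deviation. The implicit function theorem gives an unstable mode of class $S$ for all small $K$.

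(ii) Adding $B$ does not change growth rates, and multiplying by $a$ scales them. So take $F=\cos2y$. Write
$$k=K^2,\qquad v=\sum v_ne^{iny},\qquad d_n=(n^2+k-4)v_n.$$
Equation (1) reads $d_{n-2}+d_{n+2}=2c(n^2+k)v_n$. Multiply by $\bar d_n$, sum, and take imaginary parts. For $\operatorname{Im}c>0$ this gives
$$\sum(n^2+k)(n^2+k-4)|v_n|^2=0.$$
An unstable $\pi$-periodic mode must therefore have $v_0\ne0$, and cannot be odd. Consequently $\lambda_E\le\lambda_T$. An unstable mode of class $T$ requires $k<3$.

In the cases below the recurrence is
$$d_{n-2}+d_{n+2}=2c\,r_nd_n,\qquad r_n=\frac{n^2+k}{n^2+k-4}.$$
For $n\ge2$, the coefficients $r_n$ decrease and exceed one.

*Period-doubling modes.* We may take $v$ even or odd, so that $d_{-1}=\pm d_1$. Put $J_n=\operatorname{Im}(d_{n+2}\bar d_n)$. Then
$$J_{-1}=0,\qquad J_n-J_{n-2}=2r_n|d_n|^2\operatorname{Im}c.$$
Use this at $n=1$, and also sum it over odd $n\ge3$. This gives
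$$-J_1=2|r_1||d_1|^2\operatorname{Im}c,\qquad-J_1\ge2r_3|d_3|^2\operatorname{Im}c.$$
For a nonzero mode, $0<|J_1|\le|d_1||d_3|$. Therefore
$$(\operatorname{Im}c)^2\le\frac1{4|r_1|r_3}=\frac{(3-k)(5+k)}{4(1+k)(9+k)}\le\frac{3-k}{6(1+k)}=:c_+(k)^2.\tag{13}$$

*Mirror-breaking modes of period $\pi$.* Let $k<4$ and $c=i\omega$ with $\omega>0$. Define the positive continued fractions
$$s_j=\frac1{2\omega r_{2j}+s_{j+1}},\qquad j\ge1.$$
They converge locally uniformly in $\omega$. If $s_{j+2}\le1$, then
$$s_{j+1}\ge1-2\omega r_{2j+2}\ge1-2\omega r_{2j},$$
and so $s_j\le1$. Applying this to truncations proves $s_j\le1$ for all $j$. Hence $s_j\ge1/(1+2\omega r_2)$, and $s_js_{j+1}=1-2\omega r_{2j}s_j$ stays below a constant less than one.

Thus $d_0=1$, $d_{\pm2j}=(-i)^js_1\cdots s_j$ decays exponentially. It solves the recurrence exactly when $\omega|r_0|=s_1$. Let $\omega_-(k)$ be the positive root of $\omega|r_0|(1+2\omega r_2)=1$, that is, of
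$$2(4+k)\omega^2+k\omega=4-k.\tag{14}$$
At $\omega_-$ we have $\omega|r_0|\le s_1$, and for large $\omega$ the inequality is reversed. So there is a mode of class $S$ with $\operatorname{Im}c\ge\omega_-(k)$.

*Comparison.* For $0<k\le3$,
$$4-k-2(4+k)c_+^2=k\,\frac{10-2k}{3(1+k)}>kc_+.$$
The inequality holds because $9(1+k)^2c_+^2=\frac32(3-k)(1+k)\le6$, whereas $(10-2k)^2\ge16$. By (14), $c_+<\omega_-$.

The set of admissible $(\alpha,K)$ with $K^2\le3$ is compact or empty, and $\alpha_0<2$ gives $\sigma_S>0$. Hence $\sigma_T<\sigma_S$. For $\alpha_0=1$, only $|\alpha|=1$ contributes to class $T$. The values $c_+(1)=1/\sqrt6$ and $\omega_-(1)=1/2$, with $c_+$ decreasing, give the stated bounds. ∎

## V. The Shift Hypothesis

Suppose that the equations, the initial data and the boundary data are all invariant under $S$, and that the solution is unique. Then $Su$ solves the same problem as $u$, so $Su=u$. This standard observation also applies to compressible flow with symmetric inflow. For periodic boxes see Liao (2026).

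A passage between staggered and aligned vortices that develops from symmetric data is therefore itself symmetric. It might amplify an asymmetry, but it cannot create one. A symmetric, uniquely solvable problem needs a seed, such as round-off error or an asymmetry of the numerical scheme.

Theorem 1 shows that a shift is not necessary either. Its symmetric flow contains neither staggered nor aligned vortex rows. Yet for sinusoidal streaks it loses its mirror symmetry at order one, at mid-height, before its period doubles.

## VI. Conclusion

For the streaky boundary layers of Section II, the following has been proved.

1. Generic noise of size $R^{-N}$ produces asymmetry of size $R^{-N+\tau\lambda_g(Z)+o(1)}$ wherever the local rate is positive, up to the onset time.
2. The nonlinear disturbance reaches order one at time $(N/\Lambda+o(1))\log R$, with probability tending to one.
3. Onset occurs in the interior of the layer, near the maximum of the local growth rate.
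4. For sinusoidal streaks, the order-one disturbance breaks the mirror symmetry while the period-doubling part is still small by a power of $R$.

The noise supplies the seed and fixes the onset time through its logarithm. The symmetric flow fixes the height and the order of the symmetry loss. The subsequent spreading by sweeps and ejections, and the extension to compressible ring vortices, remain open.
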